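\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\EEE}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Optimal Hardy inequalities for semigroups]{Optimal Hardy inequalities and explosion results for semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give tests for optimality of the Hardy weights obtained by integrating a symmetric transition density in time. The tests use the density only at one point of the diagonal. We determine when an optimal time weight exists, construct it, and prove explosion of supercritical Schr\"odinger perturbations.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:int}
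A positive supersolution $h$ of an operator $L$ yields a Hardy inequality with weight $Lh/h$; for Dirichlet forms this is due to Fitzsimmons \cite{F}. Bogdan, Dyda and Kim \cite{BDK} made the principle explicit. From a symmetric transition density $p$, a measure $\mu$ and a nondecreasing time weight $f$ they form
\[
h=\int_0^\infty f(s)\,p_s\mu\,ds,\qquad q=\frac1h\int_0^\infty f'(s)\,p_s\mu\,ds .
\]
They prove that $q$ is a Hardy weight and that the Schr\"odinger perturbation of $p$ by $q$ does not explode. Their general theorems do not say when $q$ is best possible. They ask for more time weights, for less homogeneous examples, for explosion above the critical level, and for the cases of equality.

Following Devyver, Fraas and Pinchover \cite{DFP}, a Hardy weight is called optimal if it cannot be increased (it is critical) and its ground state has infinite weighted norm. Such weights have been built from powers of Green potentials for elliptic operators and on graphs \cite{DFP,KPP,HKP3,DKP}. Takeda and Uemura \cite{TU} and Takeda \cite{T} give criticality conditions for Dirichlet forms in terms of the Green energy of a measure. Homogeneous kernels on the line are treated in \cite{BDS}. The results closest to ours are those of Hake, Keller and Pogorzelski, on weights which are the above $q$ with $f(t)=t^\beta$ for fractional graph Laplacians. They prove optimality at the threshold exponent on $\mathbb Z^d$ \cite{HKP1}, and on graphs with two-sided (sub-)Gaussian heat kernel bounds, Ahlfors regular volume growth and a lower bound on the measure \cite[Theorem~3]{HKP2}.

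We show that no geometric information is needed. Let $k(t)=\int p_t\mu\,d\mu$, so that $k(t)=p_t(o,o)$ when $\mu=\delta_o$. On an arbitrary measure space, $q$ is critical as soon as
\begin{equation}\label{eq:test}
\int k(t)\Big(\int_t^\infty f(s)k(s)\,ds\Big)^{-2}dt
\end{equation}
diverges at infinity and, if $\mu$ has infinite energy, at zero. A second test deals with rapidly decaying $k$. It produces an optimal time weight for every transient semigroup, with one exception, in which no such weight exists. The proofs transfer the problem from the state space to the time axis.

We also prove that larger multiples of the optimal weight cause instantaneous explosion. This is known for the Laplacian \cite{BG,CM} and the fractional Laplacian \cite{BK,BGJP}. We obtain it, with the exact threshold, for jump processes on metric measure spaces.

The paper is organized as follows. Theorem~\ref{thm:eq} in Section~\ref{sec:eq} gives the Hardy equality of \cite[Theorem~2]{BDK} without the regularity condition on $f$ imposed there. Section~\ref{sec:opt} contains the main results: the tests (Theorem~\ref{thm:test}) and the characterization of existence of optimal time weights (Theorem~\ref{thm:exist}). Explosion is proved in Theorem~\ref{thm:expl} of Section~\ref{sec:expl}. Sections~\ref{sec:pow} and~\ref{sec:scal} give applications. In particular, Corollary~\ref{cor:graph} obtains the criticality assertions of \cite[Theorem~3]{HKP2} from the return probability alone.

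One would like a necessary and sufficient condition for criticality in terms of $f$ and $k$. In Section~\ref{sec:nec} we show that there is none (Proposition~\ref{prop:star}). We also show that, for finite energy and doubling $\int_t^\infty k$, divergence of \eqref{eq:test} is equivalent to criticality for \emph{all} semigroups with the given $k$ (Theorem~\ref{thm:nec}). We do not know the corresponding exact condition without doubling.

We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, and we let $0\cdot\infty=0$. The relation $\approx$ means that the ratio of the two sides lies between positive constants. The constants $C$, $c_i$ may change from one proof to another.

\section{Hardy equality}\label{sec:eq}
Let $(X,m)$ be a $\sigma$-finite measure space. Let $p_t(x,y)\ge0$ be jointly measurable and symmetric, and satisfy the Chapman--Kolmogorov equations. We assume that the operators $p_tu=\int p_t(\cdot,y)u(y)\,m(dy)$ form a strongly continuous contraction semigroup on $L^2=L^2(m)$. We do not require $p_t1\le1$, so nonnegative Schr\"odinger operators are allowed as well. We denote $\langle u,v\rangle=\int uv\,dm$, $G=\int_0^\infty p_t\,dt$ and
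\[
\EEE(u,u)=\lim_{t\to0}\frac1t\langle u-p_tu,u\rangle\in[0,\infty],\qquad u\in L^2 .
\]
The form $\EEE$ is lower semicontinuous on $L^2$ and finite on a dense subspace. A measurable $w\ge0$ is a \emph{Hardy weight} if $\EEE(u,u)\ge\int u^2w\,dm$ for all $u\in L^2$. We fix a strictly positive $g\in L^2$.

\begin{thm}\label{thm:eq}
Let $\nu\ge0$ be a measurable function, $h=G\nu$ and $S=\{0<h<\infty\}$. Let $q=\nu/h$ on $S$ and $q=0$ elsewhere. Then $q$ is a Hardy weight, and for every $u\in L^2$ vanishing off $S$,
\begin{align*}
\EEE(u,u)&=\int u^2q\,dm\\
&\quad+\lim_{t\to0}\int_S\int_S\frac{p_t(x,y)}{2t}\Big(\frac{u(x)}{h(x)}-\frac{u(y)}{h(y)}\Big)^2h(x)h(y)\,m(dx)m(dy).
\end{align*}
\end{thm}
\begin{proof}
We have
\begin{equation}\label{eq:duh}
h=p_th+\int_0^tp_r\nu\,dr .
\end{equation}
Thus $p_th\le h$, and so $p_t=0$ a.e.\ on $S\times S^c$. The form splits over $S$ and $S^c$, and we may assume $X=S$. Let
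\[
J_t(v,e)=\frac1{2t}\iint p_t(x,y)\,(v(x)-v(y))^2e(x)e(y)\,m(dx)m(dy).
\]
Expanding the square, we get
\begin{equation}\label{eq:alg}
\frac1t\langle ve-p_t(ve),ve\rangle=\Big\langle v^2e,\frac{e-p_te}t\Big\rangle+J_t(v,e).
\end{equation}
All terms are finite if $e=h$ and $vh\in L^2$, or if $0\le e\in L^2$ and $v$ is bounded.

Let $v=u/h$ and $\nu_n=\nu\wedge ng$. For $e=h$, the first term on the right of \eqref{eq:alg} is at least $\langle (v^2h)\wedge ng,\,t^{-1}\int_0^tp_r\nu_n\,dr\rangle$, by \eqref{eq:duh}. Letting $t\to0$ and then $n\to\infty$, we obtain
\[
\EEE(u,u)\ge\int u^2q\,dm+\limsup_{t\to0}J_t(v,h).
\]
For the converse, let $v_n=(-n)\vee v\wedge n$ and $h_n=\int_0^\infty e^{-t/n}p_t\nu_n\,dt$. Then $h_n\in L^2$, $h_n\uparrow h$, and $(h_n-p_th_n)/t\to\nu_n-h_n/n$ in $L^2$ as $t\to0$. Since $J_t(v_n,h_n)\le J_t(v,h)$, \eqref{eq:alg} gives
\[
\EEE(v_nh_n,v_nh_n)\le\int u^2q\,dm+\liminf_{t\to0}J_t(v,h).
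\]
Finally, $v_nh_n\to u$ in $L^2$, and we use lower semicontinuity.
\end{proof}

For regular Dirichlet forms and $u$ of finite energy, identities of this kind also follow from Doob's transform, cf.\ \cite{F}.

From now on, $\mu$ is a $\sigma$-finite measure on $X$ and $p_s\mu=\int p_s(\cdot,y)\,\mu(dy)$. A \emph{time weight} is a nondecreasing, right-continuous $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$ and $f\not\equiv0$. We let
\begin{equation}\label{eq:q}
\nu=\int_0^\infty p_s\mu\,df(s),\qquad h=G\nu=\int_0^\infty f(s)\,p_s\mu\,ds,
\end{equation}
and define $q$ as in Theorem~\ref{thm:eq}. For absolutely continuous $f$ this is the weight of \cite{BDK}. In general it is at least as large, and Theorem~\ref{thm:eq} shows that it is the one for which equality holds.

\section{Optimal Hardy inequalities}\label{sec:opt}
We assume in the rest of the paper that
\[
k(t)=\int p_t\mu\,d\mu\in(0,\infty)\quad\text{and}\quad K(t)=\int_t^\infty k(s)\,ds<\infty,\qquad t>0 .
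\]
For $\mu=\delta_o$ and finite $p_t(o,o)$, the second condition is transience. The \emph{energy} $K(0+)$ of $\mu$ may be infinite. Since $k(2s+t)=\langle p_s\mu,p_tp_s\mu\rangle$, the function $k$ is completely monotone. Hence, for a measure $\sigma$ on $(0,\infty)$,
\[
k(t)=\int e^{-\lambda t}\,\sigma(d\lambda),\qquad K(t)=\int e^{-\lambda t}\lambda^{-1}\,\sigma(d\lambda).
\]
In particular $K$ is log-convex. Let $\lambda_0=\inf\supp\sigma$, and let
\[
R(s,t)=\frac{K(s+t)}{\sqrt{K(2s)K(2t)}}\le1 .
\]
We only consider \emph{admissible} time weights, namely those with $\int_1^\infty fk\,dt<\infty$. By the Chapman--Kolmogorov equations, $\langle p_s\mu,Gp_t\mu\rangle=K(s+t)$. We define
\begin{align*}
H(s)&=\int_0^\infty K(s+t)\,df(t)=\langle p_s\mu,h\rangle,\\
F(s)&=\int_0^\infty K(s\vee t)\,df(t)=\int_s^\infty f(t)k(t)\,dt .
\end{align*}
Then $H\le F<\infty$, which implies $h<\infty$ a.e. By strong continuity, $\nu=0$ a.e.\ on $\{h=0\}$. Also $q<\infty$ a.e., because $q$ is a Hardy weight. Thus $\nu=qh$ a.e.\ and
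\begin{equation}\label{eq:mass}
\int qh^2\,dm=\int_0^\infty H\,df=\iint K(s+t)\,df(s)\,df(t).
\end{equation}
We say that $q$ is \emph{critical} if every Hardy weight $w\ge q$ equals $q$ a.e.\ on $\{h>0\}$. This set is all of $X$ if $p>0$. We say that $q$ is \emph{optimal} if it is critical and \eqref{eq:mass} is infinite. This is the null-criticality of \cite{DFP,KPP}, with $h$ as the ground state.

\begin{thm}\label{thm:test}
Assume that at each of the two ends of $(0,\infty)$ one of the following conditions holds. If $K(0+)<\infty$, nothing is required at $0$.
\begin{itemize}
\item[(a)] The integral $\int k(t)F(t)^{-2}\,dt$ diverges at this end.
\item[(b)] There are $\theta<1$ and a monotone sequence $(t_n)$ tending to this end such that $R(t_n,t_{n+1})\le\theta$ and $\sum_nK(2t_n)H(t_n)^{-2}=\infty$.
\end{itemize}
Then $q$ is critical.
\end{thm}

We shall construct a null sequence, as is customary \cite{DFP,KPP,TU}, but we cut off in time rather than in space. For Borel $\Phi:(0,\infty)\to\mathbb R$ let
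\[
\|\Phi\|^2=\int_0^\infty\Phi^2H\,df,\qquad
D(\Phi)=\frac12\iint(\Phi(s)-\Phi(t))^2K(s+t)\,df(s)\,df(t).
\]

\begin{lem}\label{lem:transfer}
Let $\Phi\ge0$, $\|\Phi\|<\infty$, $v=\int_0^\infty\Phi(s)\,p_s\mu\,df(s)$ and $u=Gv$. Then $v=0$ a.e.\ on $\{q=0\}$, and
\begin{equation}\label{eq:tr1}
\int_{\{q>0\}}\frac{v^2}q\,dm\le\|\Phi\|^2,\qquad\langle v,u\rangle=\|\Phi\|^2-D(\Phi).
\end{equation}
Moreover, for every Hardy weight $w$,
\begin{equation}\label{eq:tr2}
\int u^2w\,dm\le\|\Phi\|^2-D(\Phi),\qquad\int u^2q\,dm\ge\|\Phi\|^2-2D(\Phi).
\end{equation}
\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality, $v^2\le\nu\int\Phi(s)^2p_s\mu\,df(s)$. So $v=0$ where $\nu=0$. Multiplying by $1/q=h/\nu$ and integrating, we get the first part of \eqref{eq:tr1}. The second part holds because
\[
\langle v,u\rangle=\iint\Phi(s)\Phi(t)K(s+t)\,df(s)\,df(t).
\]
Let $v_n=v\wedge ng$ and $u_n=\int_0^\infty e^{-t/n}p_tv_n\,dt\in L^2$. Then $u_n\uparrow u$ and
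\[
\int u_n^2w\,dm\le\EEE(u_n,u_n)\le\langle v_n,u_n\rangle\le\langle v,u\rangle .
\]
This proves the first part of \eqref{eq:tr2}. The second follows from \eqref{eq:tr1} and the inequality $u^2q\ge2uv-v^2/q$ on $\{q>0\}$.
\end{proof}

The next lemma is a long-range variant of the cut-set estimate of Nash-Williams \cite{NW}. Let $N(s,t)$ be either $K(s+t)$ or $K(s\vee t)$, and put
\[
R_N(s,t)=\frac{N(s,t)}{\sqrt{N(s,s)N(t,t)}},\qquad\eta(s)=\frac1{\sqrt{N(s,s)}}\int_0^\infty N(s,t)\,df(t).
\]
Thus $\eta(s)=H(s)/\sqrt{K(2s)}$ in the first case and $\eta(s)=F(s)/\sqrt{K(s)}$ in the second. In both cases $N(s,t)\ge K(s+t)$ and
\begin{equation}\label{eq:sub}
R_N(s,t)\le R_N(s,r)R_N(r,t),\qquad s\le r\le t .
\end{equation}
Indeed, in the second case \eqref{eq:sub} is an equality. In the first it reads $K(s+t)K(2r)\le K(s+r)K(r+t)$. This follows from log-convexity, since $s+t$ and $2r$ lie in $[s+r,r+t]$ and have the same sum as the endpoints.

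\begin{lem}\label{lem:cut}
Let $0<t_1<\dots<t_n$ and $R_N(t_i,t_{i+1})\le\theta<1$. For real $a_1,\dots,a_n$,
\[
D\Big(\sum_ia_i\mathbf 1_{(0,t_i]}\Big)\le\frac{1+\theta}{1-\theta}\sum_ia_i^2\,\eta(t_i)^2 .
\]
\end{lem}
\begin{proof}
The left-hand side equals $\sum_{i,j}a_ia_jC_{ij}$, where $C_{ij}$ is the integral of $K(s+t)\,df(s)\,df(t)$ over $s\le t_i\wedge t_j$, $t>t_i\vee t_j$. If $s\le t_i\le t_j<t$, then by \eqref{eq:sub},
\[
K(s+t)\le N(s,t)\le\frac{N(s,t_i)}{\sqrt{N(t_i,t_i)}}\;\theta^{\,j-i}\;\frac{N(t_j,t)}{\sqrt{N(t_j,t_j)}} .
\]
Hence $C_{ij}\le\theta^{|i-j|}\eta(t_i)\eta(t_j)$. The matrix $(\theta^{|i-j|})$ has norm at most $(1+\theta)/(1-\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Under (b) we take $N(s,t)=K(s+t)$, and then $\sum\eta(t_i)^{-2}=\infty$. Under (a) we take $N(s,t)=K(s\vee t)$ and define $t_i$ by $K(t_i)=4^{-i}$, with $i\to\infty$ or $i\to-\infty$ according to the end. This is possible because divergence at $0$ forces $K(0+)=\infty$. Then $R_N(t_i,t_{i+1})=1/2$ and
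\[
\int_{t_{i-1}}^{t_i}\frac{k}{F^2}\,dt\le\frac{3\cdot4^{-i}}{F(t_i)^2}=\frac3{\eta(t_i)^2},
\]
so again $\sum\eta(t_i)^{-2}=\infty$.

We apply Lemma~\ref{lem:cut} to a block of consecutive points $t_i$, with $a_i$ proportional to $\eta(t_i)^{-2}$ and $\sum a_i=1$. The resulting bound is $C/\sum\eta(t_i)^{-2}$, with the sum taken over the block. It can be made arbitrarily small with blocks arbitrarily close to the end. So for every $n$ there are nonincreasing functions $\Theta_n,\Psi_n:(0,\infty)\to[0,1]$ such that
\begin{equation}\label{eq:cutoffs}
\begin{aligned}
&\Theta_n=1\text{ on }(0,n],&&\Theta_n=0\text{ near }\infty,&&D(\Theta_n)\le1/n,\\
&\Psi_n=1\text{ near }0,&&\Psi_n=0\text{ on }(1/n,\infty),&&D(\Psi_n)\le1/n .
\end{aligned}
\end{equation}
If $K(0+)<\infty$, then $H$ is bounded and we take $\Psi_n=0$ instead. In either case $\Phi_n=\Theta_n-\Psi_n\ge0$ satisfies $\|\Phi_n\|<\infty$, $D(\Phi_n)\le4/n$ and $\Phi_n\to1$ pointwise.

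Let $u_n$ correspond to $\Phi_n$ as in Lemma~\ref{lem:transfer}. By Fatou's lemma, $\liminf u_n\ge h$. If $w\ge q$ is a Hardy weight, then \eqref{eq:tr2} gives $\int u_n^2(w-q)\,dm\le4/n$. Using Fatou's lemma again, we get $\int h^2(w-q)\,dm=0$.
\end{proof}

We now decide when the construction \eqref{eq:q} can produce an optimal weight.

\begin{thm}\label{thm:exist}
An admissible time weight with optimal $q$ exists if and only if $K(0+)=\infty$ or $\sigma(\{\lambda_0\})=0$. In this case the absolutely continuous weight given by \eqref{eq:f} below is one.
\end{thm}
\begin{proof}
Suppose $K(0+)<\infty$ and $\sigma(\{\lambda_0\})>0$. Let $f$ be admissible and $\hat f(\lambda)=\int e^{-\lambda s}\,df(s)$. Since $H(1)=\int e^{-\lambda}\hat f(\lambda)\lambda^{-1}\sigma(d\lambda)<\infty$, we have $\hat f(\lambda_0)<\infty$. So \eqref{eq:mass} equals $\int\hat f(\lambda)^2\lambda^{-1}\sigma(d\lambda)\le\hat f(\lambda_0)^2K(0+)<\infty$, and $q$ is not optimal.

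For the converse, note that $R(s,t)$ is the scalar product of the unit vectors $e_s$ and $e_t$ in $L^2(\lambda^{-1}\sigma(d\lambda))$, where $e_s(\lambda)=e^{-\lambda s}/\sqrt{K(2s)}$. For $\lambda_1>\lambda_0$, in the norm of this space,
\[
R(s,t)\le\|e_s\mathbf 1_{(0,\lambda_1]}\|+\|e_t\mathbf 1_{(\lambda_1,\infty)}\| .
\]
The last term tends to $0$ as $t\to\infty$, because $\sigma$ charges $(0,(\lambda_0+\lambda_1)/2)$. If $\sigma(\{\lambda_0\})=0$, we let $\lambda_1\downarrow\lambda_0$ and see that $R(s,t)\to0$ as $t\to\infty$. If $K(0+)=\infty$, then clearly $R(s,t)\to0$ as $s\to0$.

Let $s_0=1$. If $\sigma(\{\lambda_0\})=0$, we choose $s_0<s_1<\dots$, and if $K(0+)=\infty$, we choose $s_0>s_{-1}>\dots$, always so that
\[
R(s_n,s_{n+1})=1/2 .
\]
Since $R$ is continuous and $R(s,s)=1$, these sequences tend to $\infty$ and $0$, respectively. We define $f(t)=\int_0^tf'(s)\,ds$, where
\begin{equation}\label{eq:f}
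f'(s)=\frac1{(s_{n+1}-s_n)\sqrt{K(2s)}},\qquad s_n\le s<s_{n+1},
\end{equation}
and $f'=0$ outside these intervals. The measure $\omega(ds)=\sqrt{K(2s)}f'(s)\,ds$ gives mass $1$ to each of the intervals. By \eqref{eq:sub},
\[
\frac{H(s_n)}{\sqrt{K(2s_n)}}=\int R(s_n,t)\,\omega(dt)\le2\sum_{j\ge0}2^{-j}=4 .
\]
In particular $H(1)<\infty$, so $f(1)\le H(1)/K(2)<\infty$. By log-convexity, $K(t)\le CK(t+1)$ for $t\ge1$. Hence $F(1)\le f(1)K(1)+CH(1)<\infty$, and $f$ is admissible.

Condition (b) holds at each end approached by $(s_n)$. If $(s_n)$ does not approach $0$, then $K(0+)<\infty$. If it does not approach $\infty$, then $F=f(1)K$ on $[1,\infty)$, and (a) holds at $\infty$. Thus $q$ is critical by Theorem~\ref{thm:test}.

By \eqref{eq:sub} and $R\le1$, we have $R\ge1/2$ on $[s_n,s_{n+1}]^2$. Each of these infinitely many squares contributes at least $1/2$ to \eqref{eq:mass}, which equals $\iint R\,d\omega\,d\omega$. So $q$ is optimal.
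\end{proof}

When $K$ decays slowly there is a simpler choice.

\begin{cor}\label{cor:sqrt}
For $f(t)=K(t)^{-1/2}-K(0+)^{-1/2}$ the weight $q$ is critical. It is optimal if $\limsup_{t\to\infty}K(2t)/K(t)>0$.
\end{cor}
\begin{proof}
We have $F\le2\sqrt K$, so $k/F^2\ge-(\log K)'/4$ and Theorem~\ref{thm:test} applies. For large $t$ define $t'<t$ by $K(t')=4K(t)$. The square $(t',t]^2$ contributes at least $K(2t)/(4K(t))$ to \eqref{eq:mass}, and $t'\to\infty$ as $t\to\infty$.
\end{proof}

\section{Explosion for Schr\"odinger perturbations}\label{sec:expl}
For $c>0$ let $\tilde p=\sum_{n\ge0}p^{(n)}$, where $p^{(0)}=p$ and
\[
p^{(n)}_t(x,y)=\int_0^t\int_Xp_s(x,z)\,cq(z)\,p^{(n-1)}_{t-s}(z,y)\,m(dz)\,ds .
\]
The kernel $\tilde p$ is symmetric and satisfies the Chapman--Kolmogorov equations \cite{BHJ}. If $c\le1$, then \eqref{eq:duh} and induction give $\tilde p_th\le h$, as in \cite[Theorem~1]{BDK}. We show that $c=1$ is the exact threshold. For the pointwise statement we use a weak Harnack inequality at a point $x\in X$: for each $t>0$,
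\begin{equation}\label{eq:har}
p_s\mu(z)\le e^{o(1/s)}\,p_r(x,z)\quad\text{as }s\to0,\text{ uniformly in }z\in X,\ r\in[t,2t].
\end{equation}

\begin{thm}\label{thm:expl}
Let $c>1$, $t>0$ and $K(0+)=\infty$.
\begin{itemize}
\item[(i)] If {\rm(a)} or {\rm(b)} holds at $0$ and $\int_{(0,1]}H\,df=\infty$, then $\tilde p_t$ is not bounded on $L^2$. In particular this is so for the time weight \eqref{eq:f}.
\item[(ii)] Assume that for some $\kappa\ge2$ and all small $s$,
\begin{equation}\label{eq:sc}
2K(\kappa s)\le K(s)\le CK(\kappa s),\qquad f(s)\approx K(s)^{-1/2}.
\end{equation}
If \eqref{eq:har} holds at $x$ and at $y$, then $\tilde p_t(x,y)=\infty$.
\end{itemize}
\end{thm}
\begin{proof}
We start with a Birman--Schwinger type estimate. Fix $\delta\in(0,1)$ such that $b:=c(1-\delta)^2>1$. Suppose that $0\le\Phi\le1$ has compact support in $(0,\varepsilon]$ and that, for some $\tau>0$,
\begin{equation}\label{eq:good}
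\|\Phi\|>0,\qquad D(\Phi)\le\delta\|\Phi\|^2,\qquad K(\tau)\le\delta K(2\varepsilon).
\end{equation}
Let $v$ be as in Lemma~\ref{lem:transfer}, and note that $v\in L^2$. We claim that
\begin{equation}\label{eq:growth}
\int_0^{n\tau}\langle v,\tilde p_rv\rangle\,dr\ge c^{-1}b^n\|\Phi\|^2,\qquad n=2,4,6,\dots
\end{equation}
Let $B=\sqrt{cq}\,\big(\int_0^\tau p_r\,dr\big)\sqrt{cq}$. This operator is symmetric, and it is bounded on $L^2$ by Schur's test with the function $\sqrt q\,h$. Let $\xi=v/\sqrt{cq}$ on $\{q>0\}$ and $\xi=0$ elsewhere. By \eqref{eq:tr1} and \eqref{eq:good}, $\langle\xi,\xi\rangle\le\|\Phi\|^2/c$ and
\begin{align*}
\langle\xi,B\xi\rangle&=\iint\Phi(s)\Phi(s')\,[K(s+s')-K(s+s'+\tau)]\,df(s)\,df(s')\\
&\ge(1-\delta)\big(\|\Phi\|^2-D(\Phi)\big)\ge(1-\delta)^2\|\Phi\|^2 .
\end{align*}
For even $n$, Jensen's inequality for the spectral measure of $\xi$ gives
\[
\langle\xi,B^n\xi\rangle\ge\langle\xi,B\xi\rangle^n\langle\xi,\xi\rangle^{1-n}\ge c^{-1}b^n\|\Phi\|^2 .
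\]
On the other hand,
\[
\langle\xi,B^n\xi\rangle=\int_{(0,\tau)^n}\langle v,p_{r_1}cq\,p_{r_2}\cdots cq\,p_{r_n}v\rangle\,dr_1\cdots dr_n\le\int_0^{n\tau}\langle v,p^{(n-1)}_rv\rangle\,dr .
\]
This proves \eqref{eq:growth}.

(i) Suppose that $\tilde p_t$ has norm at most $e^{\gamma t}$, where $\gamma>0$. The perturbations of $p$ by the bounded potentials $cq\wedge j$ are self-adjoint semigroups, so their norms at any time $r$ are at most $e^{\gamma r}$. By monotone convergence the same holds for $\tilde p_r$.

Given $\tau>0$, choose $\varepsilon$ with $K(\tau)\le\delta K(2\varepsilon)$. Let $\Phi=\mathbf 1_{(0,\varepsilon]}-\Psi_j$, with $\Psi_j$ from \eqref{eq:cutoffs}. As $j\to\infty$, we have $\|\Phi\|\to\infty$, while $D(\Phi)$ stays bounded by Lemma~\ref{lem:cut}. So \eqref{eq:good} holds for large $j$. Letting $n\to\infty$ in \eqref{eq:growth}, we get $b\le e^{\gamma\tau}$. This is false for small $\tau$.

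(ii) We use $N(s,s')=K(s\vee s')$. By \eqref{eq:sc}, for small $s$ we have $F(s)\le C\sqrt{K(s)}$, that is $\eta(s)\le C$, and $R_N(s,\kappa s)\le2^{-1/2}$. Let $t_i=\kappa^{-i}\varepsilon$ and
\[
\Phi=\frac1j\sum_{i=0}^{j-1}\mathbf 1_{(0,t_i]}-\frac1j\sum_{i=2j}^{3j-1}\mathbf 1_{(0,t_i]},\qquad\tau=2\kappa^j\varepsilon .
\]
Lemma~\ref{lem:cut} gives $D(\Phi)\le c_1/j$. Since $\Phi=1$ on $(t_{2j},t_j]$ and $K(t_{2j})\ge2^jK(t_j)$, \eqref{eq:sc} yields, for large $j$,
\[
\|\Phi\|^2\ge K(2t_j)\,(f(t_j)-f(t_{2j}))^2\ge c_2>0 .
\]
Here $c_1$ and $c_2$ do not depend on $j$ or on small $\varepsilon$. Also $K(\tau)\le2^{-j}K(2\varepsilon)$ when $\tau$ is small. We may therefore fix $j$ so that \eqref{eq:good} holds for all small $\varepsilon$.

As $\Phi$ is supported in $[\kappa^{-3j}\varepsilon,\varepsilon]$, \eqref{eq:har} gives
\[
v\le e^{o(1/\varepsilon)}\,[p_r(x,\cdot)\wedge p_r(y,\cdot)],\qquad t/4\le r\le t/2 .
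\]
By the Chapman--Kolmogorov equations and $\tilde p\ge p$, for $0<r\le t/2$,
\[
\tilde p_t(x,y)\ge\big\langle p_{(t-r)/2}(x,\cdot),\,\tilde p_r\,p_{(t-r)/2}(y,\cdot)\big\rangle\ge e^{-o(1/\varepsilon)}\langle v,\tilde p_rv\rangle .
\]
We integrate over $r$ and use \eqref{eq:growth} with the largest even $n\le t/(2\tau)$:
\[
\frac t2\,\tilde p_t(x,y)\ge c^{-1}c_2\,e^{-o(1/\varepsilon)}\,b^{\,t/(4\kappa^j\varepsilon)-2}.
\]
The right-hand side tends to $\infty$ as $\varepsilon\to0$.
\end{proof}

The last step, in which growth at a small scale outweighs the cost of reaching that scale, is in the spirit of \cite{CM}.

\section{Applications to power weights and graphs}\label{sec:pow}
In this section $K(0+)<\infty$ and $f(t)=t^\beta$ with $\beta>0$. We write $q_\beta$ for $q$.

\begin{prop}\label{prop:pow}
{\rm(i)} If $k(t)\le Ct^{-2\beta-1}\log t$ for $t\ge2$, then $q_\beta$ is critical. It is then optimal if and only if $\int_1^\infty t^{2\beta}k(t)\,dt=\infty$.

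{\rm(ii)} If $\int_1^\infty t^{2b}k(t)\,dt<\infty$ for all $b<\beta$, then $cq_\beta$ is not a Hardy weight for any $c>1$.
\end{prop}
\begin{proof}
(i) We have $F(t)\le Ct^{-\beta}\log t$ for $t\ge2$, and $k/F^2=t^{-\beta}(1/F)'$. By Tonelli's theorem,
\[
\int_2^\infty\frac k{F^2}\,dt=\beta\int_2^\infty\Big(\frac1{F(t)}-\frac1{F(2)}\Big)\frac{dt}{t^{\beta+1}}=\infty ,
\]
so Theorem~\ref{thm:test} applies. The integral \eqref{eq:mass} is a constant multiple of $\int_0^\infty t^{2\beta}k(t)\,dt$.

(ii) Let $\beta/2<b<\beta$ and $\Phi(s)=s^{b-\beta}$. Testing with smaller exponents is an idea of \cite{HKP1}. Let $M=\beta^2\int_0^\infty t^{2b-1}K(t)\,dt<\infty$. Euler's beta integral gives
\[
\|\Phi\|^2=\frac{\Gamma(2b-\beta)\Gamma(\beta)}{\Gamma(2b)}M,\qquad\|\Phi\|^2-D(\Phi)=\frac{\Gamma(b)^2}{\Gamma(2b)}M .
\]
Hence $D(\Phi)/\|\Phi\|^2\to0$ as $b\to\beta$. If $cq_\beta$ is a Hardy weight, then \eqref{eq:tr2} gives $c(\|\Phi\|^2-2D(\Phi))\le\|\Phi\|^2$, so $c\le1$.
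\end{proof}

Let $L\ge0$ be the Laplacian of a connected weighted graph with vertex measure $m$, defined by closure from finitely supported functions \cite{KLW}. A killing term is allowed, and the graph need not be locally finite. For a vertex $o$ let
\[
k_0(t)=e^{-tL}\mathbf 1_o(o),\qquad U_\alpha=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-tL}\mathbf 1_o\,dt .
\]

\begin{cor}\label{cor:graph}
Assume $k_0(t)\le Ct^{-d/2}$ for $t\ge1$, where $d>0$ is real. Let $0<\gamma\le1$, $\gamma<d/2$ and $\alpha_0=(d/2+\gamma)/2$. For $\gamma<\alpha\le\alpha_0$, the quotient $U_{\alpha-\gamma}/U_\alpha$ is a critical Hardy weight for $L^\gamma$. It is optimal if and only if $\alpha=\alpha_0$ and $\int_1^\infty t^{d/2-1}k_0(t)\,dt=\infty$.
\end{cor}
\begin{proof}
Let $p_t$ be the kernel of $e^{-tL^\gamma}$, $\mu=\mathbf 1_om$ and $\beta=\alpha/\gamma-1$. By subordination, as in the proof of \cite[Proposition~5]{BDK},
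\[
\int_0^\infty t^b\,p_t\mu\,dt=\Gamma(b+1)\,U_{\gamma(b+1)},\qquad b>-1 .
\]
Taking $b=\beta$ and $b=\beta-1$, we get $q_\beta=U_{\alpha-\gamma}/U_\alpha$. Write $k_0(t)=\int e^{-\lambda t}\sigma_0(d\lambda)$. Then $\sigma_0([0,\lambda])\le e\,k_0(1/\lambda)\le C\lambda^{d/2}$, so
\[
k(t)=m(o)\int e^{-t\lambda^\gamma}\sigma_0(d\lambda)\le Ct^{-d/(2\gamma)} .
\]
Since $2\beta+1\le d/(2\gamma)$, Proposition~\ref{prop:pow}(i) applies. Taking $b=2\beta$, we see that $q_\beta$ is optimal exactly when $U_{2\alpha-\gamma}(o)=\infty$.
\end{proof}

Thus $k_0(t)\approx t^{-d/2}$ for $t\ge1$ is enough for optimality at $\alpha_0$. The off-diagonal bounds, the volume condition and the condition on the measure in \cite[Theorem~3]{HKP2} can all be dropped.

\begin{rem}
On a transient graph, Theorem~\ref{thm:exist} with $\mu=\delta_o$ gives a strictly positive optimal weight for any decay of $k_0$, unless $\lambda_0$ is an eigenvalue of $L$. No condition on the killing term is needed, in contrast to \cite[Theorems~1 and~2]{HKP3}.

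If the graph is infinite, then even in the exceptional case there is an optimal weight, although not of the form \eqref{eq:q} with $\mu=\delta_o$. Indeed, let $\varphi_x$ be the positive multiple of $\mathbf 1_x$ with $\langle\varphi_x,G\varphi_x\rangle=1$. The functions $G\varphi_x$ are unit vectors in the extended Dirichlet space. Every finitely supported function is orthogonal to all but finitely many of them, so they tend weakly to $0$. Choose vertices $x_i$ with $\langle\varphi_{x_i},G\varphi_{x_j}\rangle\le2^{-i-j}$ for $i\ne j$, and let $\nu=\sum_i\varphi_{x_i}$. The proof of Lemma~\ref{lem:transfer} applies with $\varphi_{x_i}$ in place of $p_s\mu$ and counting measure in place of $df$. Since $D(\mathbf 1_{\{1,\dots,n\}})\le2^{-n}$ and $\langle\nu,G\nu\rangle=\infty$, the weight $\nu/G\nu$ is optimal.
\end{rem}

\section{Applications to transition densities with global scaling}\label{sec:scal}
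We return to the jump processes of \cite[Section~5]{BDK}; see \cite{CK} for a large class of examples. Let $\rho$ be a metric on $X$, and let $V$ and $\phi$ be increasing homeomorphisms of $[0,\infty)$. Assume that for $\lambda\ge1$ and $r>0$,
\[
C^{-1}\lambda^{A_1}\le\frac{V(\lambda r)}{V(r)}\le C\lambda^{A_2},\qquad C^{-1}\lambda^{\alpha_1}\le\frac{\phi(\lambda r)}{\phi(r)}\le C\lambda^{\alpha_2},
\]
where $0<\alpha_1\le\alpha_2<A_1\le A_2$, and that
\begin{equation}\label{eq:hk}
p_t(x,y)\approx\frac1{V(\phi^{-1}(t))}\wedge\frac t{V(\rho(x,y))\phi(\rho(x,y))},\qquad t>0,\ x,y\in X .
\end{equation}
The Hardy inequality of \cite{BDK} holds here with an unspecified small multiple of $1/\phi(\rho(\cdot,o))$. We find a comparable weight for which the exact constant is $1$.

\begin{cor}\label{cor:scal}
Let $o\in X$, $\mu=\delta_o$ and $f=K^{-1/2}$. Then $q$ is optimal and $q(x)\approx1/\phi(\rho(x,o))$ for $x\ne o$. The perturbation of $p$ by $cq$ satisfies $\tilde p_th\le h$ if $c\le1$. If $c>1$, then $\tilde p_t(x,y)=\infty$ for all $t>0$ and $x,y\in X$.
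\end{cor}
\begin{proof}
We have $k(t)\approx1/V(\phi^{-1}(t))$, so
\[
C^{-1}\lambda^{-A_2/\alpha_1}\le k(\lambda t)/k(t)\le C\lambda^{-A_1/\alpha_2},\qquad\lambda\ge1,\ t>0 .
\]
Since $A_1>\alpha_2$, it follows that $K(t)\approx tk(t)$, $K(0+)=\infty$ and $f'(t)\approx f(t)/t$. Also $K$ is doubling and \eqref{eq:sc} holds. By Corollary~\ref{cor:sqrt}, $q$ is optimal.

Let $T=\phi(\rho(x,o))>0$. Then $p_t(x,o)\approx k(T)t/T$ for $t\le T$, and $p_t(x,o)\approx k(t)$ for $t\ge T$. We split the integrals in \eqref{eq:q} at $T$ and use $\int_T^\infty fk\,dt=2\sqrt{K(T)}$. This gives $h(x)\approx\sqrt{K(T)}$ and $\nu(x)\approx\sqrt{K(T)}/T$, so $q(x)\approx1/T$.

Let $W(z)=1\wedge[V(\rho(o,z))\phi(\rho(o,z))]^{-1}$. By \eqref{eq:hk}, $p_s(o,z)\le Ck(s)W(z)$ for $s\le1$. By \eqref{eq:hk} and scaling, $p_r(x,z)\ge c_1W(z)$ for $r\in[t,2t]$, where $c_1>0$ depends on $x$ and $t$ but not on $z$. Since $k(s)\le Cs^{-A_2/\alpha_1}$ for $s\le1$, \eqref{eq:har} holds at every point. We conclude by Theorem~\ref{thm:expl}(ii).
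\end{proof}

\section{Necessity of the integral test}\label{sec:nec}
We use Kre\u\i n's inverse spectral theorem \cite{KW}, with the usual coordinate reversed. Let $\sigma\ne0$ be a measure on $(0,\infty)$ with $\ell=\int\lambda^{-1}\sigma(d\lambda)<\infty$. Then there is a Radon measure $m$ on $(0,\ell]$, with $\ell\in X:=\supp m$, which has the following property. The generalized diffusion with generator $\frac d{dm}\frac d{dy}$, reflected at $\ell$ and killed at $0$, has a symmetric subprobability transition density $p$ on $X$ such that
\[
p_t(\ell,\ell)=\int e^{-\lambda t}\sigma(d\lambda),\qquad\int_0^\infty p_t(y,y')\,dt=y\wedge y' .
\]
We call this model, with $\mu=\delta_\ell$, the \emph{string} of $k$.

\begin{thm}\label{thm:nec}
Let $k\not\equiv0$ be completely monotone, with $K(0+)<\infty$ and $K(2t)\ge\delta K(t)$ for some $\delta>0$ and all $t>0$. For an admissible $f$ the following are equivalent:
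\begin{itemize}
\item[(i)] $\int_1^\infty kF^{-2}\,dt=\infty$;
\item[(ii)] $q$ is critical for all $X$, $m$, $p$, $\mu$ with this function $k$;
\item[(iii)] $q$ is critical for the string of $k$.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:test}, it remains to show that (iii) fails if (i) does. On the string, $h(y)=\int(y\wedge y')\nu(y')\,m(dy')$. This formula defines a finite, positive, concave function on all of $(0,\ell]$, with $h(0+)=0$.

Let $P_s(z)=\int_{(z,\ell]}p_s(\ell,y)\,m(dy)$ for $z>0$. This function is nonincreasing and at most $1$, and
\[
\int_0^\infty P_s\,dz=K(s),\qquad\int_0^\infty P_s^2\,dz=K(2s),\qquad h(y)=\int_0^\infty\!\int_0^yP_s(z)\,dz\,df(s).
\]
Let $z_0=2K(s)/\delta\ge K(s)$. Since $P_s(z)\le K(s)/z$, we have $\int_{z_0}^\infty P_s^2\,dz\le\delta K(s)/2$. Therefore
\[
\int_0^{z_0}P_s\,dz\ge\int_0^{z_0}P_s^2\,dz\ge\frac\delta2K(s)=\frac{\delta^2}4z_0 .
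\]
By monotonicity, $\int_0^yP_s\,dz\ge\frac{\delta^2}4(y\wedge K(s))$ for all $y>0$. Hence $h(K(t))\ge\frac{\delta^2}4F(t)$. If (i) fails, the substitution $y=K(t)$ gives $\int_0^\ell h^{-2}\,dy<\infty$.

Take an $m$-integrable $\psi>0$, and let
\[
\Omega(y)=\int_{(y,\ell]}\psi\,dm,\qquad\chi(y)=\int_0^y\frac{\Omega}{h^2}\,dz\in(0,\infty),\qquad h_1=\chi h .
\]
Then $h_1'=\chi h'+\Omega/h$ a.e., where $h'(y)=\int_{(y,\ell]}\nu\,dm$. The right-hand side vanishes at $\ell$. By the product rule, its Stieltjes differential is $-(\chi\nu+\psi/h)\,dm$. Since $h_1(0+)=0$, we get $h_1=G(\chi\nu+\psi/h)$. By Theorem~\ref{thm:eq}, $q+\psi/(\chi h^2)$ is a Hardy weight, so $q$ is not critical.
\end{proof}

\begin{rem}
The factor $\log t$ in Proposition~\ref{prop:pow}(i) cannot be replaced by $\log^{1+\varepsilon}t$. To see this, apply Theorem~\ref{thm:nec} with $\sigma(d\lambda)=\lambda^{2\beta}\log^{1+\varepsilon}(1/\lambda)\,d\lambda$ on $(0,1/2)$. Then $k(t)\approx t^{-2\beta-1}\log^{1+\varepsilon}t$ and $k(t)/F(t)^2\approx1/(t\log^{1+\varepsilon}t)$ for large $t$.
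\end{rem}

Finally we show that, when the test fails, the answer depends on the space.

\begin{prop}\label{prop:star}
There are two transition densities with point masses $\mu$ and the same function $k$ such that, for all $1/4<\beta<1/2$, the weight $q_\beta$ is optimal for the first and not critical for the second.
\end{prop}
\begin{proof}
Let $X=\{0,1,2,\dots\}$, $m(j)=2^{j/2}$, $\mu=\delta_0$ and
\[
\EEE(u,u)=u(0)^2+\sum_{j\ge1}2^{-j/2}(u(j)-u(0))^2 .
\]
Solving the resolvent equation, we find
\[
\int_0^\infty e^{-\lambda t}k(t)\,dt=\Big(1+\lambda+\sum_{j\ge1}\frac{2^{-j/2}\lambda}{\lambda+2^{-j}}\Big)^{-1}.
\]
The sum is comparable with $\sqrt\lambda$ for $\lambda\le1$. So $K(0+)=1$ and $\int_0^\infty e^{-\lambda t}K(t)\,dt\approx\lambda^{-1/2}$ for $\lambda\le1$. Since $K$ and $k$ are monotone, the usual Tauberian argument gives $K(t)\approx t^{-1/2}$ and $k(t)\approx t^{-3/2}$ for $t\ge1$.

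For $1/4<\beta<1/2$ the weight $t^\beta$ is thus admissible, \eqref{eq:mass} is infinite, and $k(t)/F(t)^2\approx t^{-1/2-2\beta}$ is integrable at infinity. By Theorem~\ref{thm:nec}, $q_\beta$ is not critical for the string of $k$.

On $X$, the Green function equals $1+2^{j/2}$ at $(j,j)$ for $j\ge1$, and $1$ elsewhere. Hence $h(0)=\sum_j\nu(j)m(j)<\infty$ and $h(j)=h(0)+2^{j/2}\nu(j)m(j)$ for $j\ge1$. It follows that $\sum_j2^{-j/2}h(j)<\infty$. For $u_n=h\mathbf 1_{\{0,\dots,n\}}$ we get
\[
\EEE(u_n,u_n)-\int u_n^2\,q_\beta\,dm=h(0)\sum_{j>n}2^{-j/2}h(j)\to0 .
\]
As $u_n\uparrow h$, the weight $q_\beta$ is critical on $X$, and so it is optimal.
\end{proof}

\end{document}
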